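\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BT}{\mathsf{BT}}
\newcommand{\GK}{\mathsf{G}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\mred}{\twoheadrightarrow}
\newcommand{\conv}{=_\beta}
\newcommand{\op}[1]{\mathord{[}_{#1}}
\newcommand{\cl}[1]{\mathord{]}_{#1}}
\newcommand{\view}[1]{\lceil #1\rceil}
\newcommand{\rb}[1]{\llbracket #1\rrbracket}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\title[Characterizing Convertibility Using Linked Clocks]
{Characterizing Convertibility of Lambda-Terms\\ Using Linked Clocks}
\author{Claude}
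\date{Autonomous unpublished manuscript}

\begin{abstract}
Endrullis, Hendriks, Klop and Polonsky separate $\lambda$-terms with the same B\"ohm Tree by counting the head steps that produce each node. Their criterion is sufficient for inconvertibility but not necessary. Moreover, unless one of the terms has a simple reduct, it requires an inspection of all reducts.

We refine their clocks by recording how the steps are nested and which step supplied each argument that is used. For these `linked clocks' we remove the simplicity hypothesis and prove the converse. Two arbitrary $\lambda$-terms are $\beta$-convertible up to dead code if and only if they have the same B\"ohm Tree and their linked clocks can be matched at every node by erasing steps of uniformly bounded rank. Dead code means subterms that can be replaced by $\Omega$ without changing the B\"ohm Tree. If the reducts of one of the two terms have no dead code, the criterion characterizes $\beta$-convertibility itself.

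The proof rests on a rigidity theorem: two matchings of bounded rank can disagree only on steps of bounded rank. We also determine exactly which terms have a minimal clock, answering a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

B\"ohm Trees do not determine $\lambda$-terms up to $\beta$-conversion. There are infinitely many inconvertible fixed point combinators (fpc's), and they share one tree. Endrullis, Hendriks, Klop and Polonsky~\cite{EHKP14} therefore annotate each node of the tree with a clock value, the number of head steps spent on it. Their two main theorems, in contrapositive form, are the following.
\begin{enumerate}
\item[(A)] If $M\conv N$, then some reduct of $N$ is at least as fast as $M$ at every node.
\item[(B)] If $M\conv N$ and $M$ is simple, then $M$ is at least as fast as $N$ at all but finitely many nodes.
\end{enumerate}
A term is simple if the computation of its B\"ohm Tree duplicates no redex. Statement (A) covers all terms but quantifies over reducts. Statement (B) compares only two trees, but there are fpc's that are not convertible with any simple term (Example~\ref{ex:exp}). Neither statement has a converse, even for simple fpc's and the finer `atomic' clocks of~\cite{EHKP14} (Example~\ref{ex:atomic}). Is there a clock that works for all terms, and that misses no difference in the way the tree is computed?

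We show that there is. In a \emph{linked clock} every head step is a pair of brackets, opened at the application and closed at the abstraction. Every later use of the argument is a letter pointing back to this pair. The computation leading to a node of the B\"ohm Tree is then a finite word. A step has a \emph{rank}, which can be read off from the word and equals the number of Gross--Knuth steps needed to eliminate it. The \emph{drift} between two terms at a node is the least $h$ such that their words become equal after erasing some steps of rank at most $h$. Here a step may only be erased together with the steps on which it depends.

Our main result, Theorem~\ref{thm:main}, states that for all $\lambda$-terms $M$ and $N$ the following are equivalent:
\begin{enumerate}
\item $M$ and $N$ have reducts that are identical up to dead code;
\item $M$ and $N$ have the same B\"ohm Tree, and their drift is bounded;
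\item the linked clock of some reduct of $N$ arises from that of $M$ by erasing steps.
\end{enumerate}
The implication from (1) to (2) extends (B) to all terms, and it mentions no reducts in its conclusion. The implication from (1) to (3) refines (A). The substance of the theorem is that both implications can be reversed. Some proviso about dead code is unavoidable, since a clock cannot see a parameter that is passed along forever and never evaluated (Remark~\ref{rem:sharp}).

The difficulty in the converse is uniformity. A reduction treats all copies of a subterm alike. In (2) and (3), on the other hand, the erased steps may be chosen differently in each copy and for each node. We prove that all such choices agree above a fixed rank. Erasing everything up to that rank then removes the discrepancies and yields an actual reduction.

\subsection*{Overview}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:linked} introduces linked clocks. In Section~\ref{sec:behaviour} we state the main theorem, prove the implications used for discrimination, and give examples. Section~\ref{sec:rigid} contains the rigidity theorem, and Section~\ref{sec:converse} derives the converse from it. Minimal clocks are treated in Section~\ref{sec:minimal} and L\'evy--Longo Trees in Section~\ref{sec:llt}. Section~\ref{sec:conclusion} lists remaining questions.

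\subsection*{Related Work}
Clocked B\"ohm Trees originate in~\cite{EHK10,EHKP14}. The clocked $\lambda$-calculus~\cite{EHKP17} obtains clocked trees as infinitary normal forms, and it has atomic and localized variants with more discriminating power. All of these give sufficient conditions for inconvertibility. We know of no earlier converse.

The ingredients of linked clocks are classical. Our words are runs of Krivine's machine~\cite{Kri07}, in the form with a global environment~\cite{ABM14}. Pointers and views come from game semantics and traversals~\cite{HO00,DHR96,Ong06,Blu18}. The nested brackets are close to L\'evy's labels and the associated paths~\cite{Lev78,AL95}. Rank is the familiar creation depth of a redex, and Lemma~\ref{lem:length} is a version of the finiteness of family developments. Golov~\cite{Gol26} has recently used morphisms of evaluation traces to show that there are no hyper-recurrent combinators.

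The result closest in spirit to our converse is due to Cerda and Vaux Auclair~\cite{CV25}: a reduction between the Taylor expansions of two finite terms comes from a $\beta$-reduction. A Taylor expansion contains a linear copy of the whole term. A clock shows only the parts that each computation visits, and these have to be glued together. The fixed point argument in Section~\ref{sec:rigid} is inspired by the reducibility proofs for positive recursive types~\cite{Men91} and for the symmetric $\lambda$-calculus~\cite{BB96}.

\section{Preliminaries}\label{sec:prelim}

We follow~\cite{Bar84}. Terms are finite, possibly open, and taken up to renaming of bound variables. We write $\equiv$ for identity, $\mred$ for $\beta$-reduction, and $\conv$ for $\beta$-conversion. Further, $\cI\equiv\lambda x.x$, $\cK\equiv\lambda xy.x$ and $\Omega\equiv(\lambda x.xx)(\lambda x.xx)$. The \emph{Gross--Knuth reduct} $\GK(M)$ is the complete development of all redexes of $M$.

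Positions are sequences over $\{0,1,2\}$, where $0$ enters the body of an abstraction, $1$ the function part of an application, and $2$ its argument. The \emph{height} of a term is the greatest length of a position in it. We regard the B\"ohm Tree $\BT(M)$ as a possibly infinite $\lambda\bot$-term. A position of $\BT(M)$ is \emph{proper} if the symbol there is not $\bot$.

We recall some notions from~\cite[Section~4]{EHKP14}. The \emph{clocked B\"ohm Tree} annotates each head normal form (hnf) in the construction of $\BT(M)$ with the length of the head reduction reaching it. The \emph{atomic} version records the positions of these steps. Two terms \emph{match eventually} if their clocked B\"ohm Trees differ in only finitely many annotations. A term is \emph{simple} if, in each redex $(\lambda x.P)Q$ contracted by these head reductions, $x$ occurs at most once in $P$ or $Q$ is a normal form. It is proved there that a simple term eventually matches each of its reducts.

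\section{Linked Clocks}\label{sec:linked}

\subsection{Words and Views}

\begin{defi}
A \emph{word} is a finite or infinite sequence of letters of the following kinds: the \emph{plain} letters $1$, $2$ and $\lambda x$, and, for each variable $a$, the \emph{opening} $\op a$, the \emph{closing} $\cl a$ and the \emph{call} $a$. We require that:
\begin{enumerate}
\item each variable is introduced at most once, by a plain letter or an opening;
\item $\cl a$ occurs only when $\op a$ is the innermost open bracket, and calls of $a$ come after $\cl a$;
\item plain letters occur only when no bracket is open.
\end{enumerate}
The variables introduced by openings are the \emph{ticks}. For a tick $a$, we write $g_a$ for the prefix preceding $\op a$. The factor from $\op a$ to $\cl a$ is the \emph{bracket} of $a$. A word is \emph{balanced} if all its brackets are closed.
\end{defi}

Words are compared up to renaming of the variables they introduce. By a letter of a word we always mean an occurrence.

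\begin{defi}
The \emph{parent} of a prefix $ge$, with last letter $e$, is $g_a$ if $e$ is a call of $a$, and $g$ otherwise. The \emph{ancestors} of a prefix are the prefix itself, its parent, and so on.

We put $\pos(\epsilon)=\epsilon$. The position $\pos(ge)$ is the position of the parent, followed by $0$ if $e$ is some $\lambda x$ or a closing, by $1$ if $e$ is $1$ or an opening, and by $2$ if $e$ is $2$ or a call. The \emph{depth} of a prefix is the length of its position. The \emph{height} of a word is the supremum of the depths of its prefixes.

A tick $a$ is \emph{visible} at $g$ if an ancestor of $g$ ends with $\cl a$. A word is \emph{legal} if each tick is visible just before each of its calls.
\end{defi}

Note that the ticks visible just after a call of $a$ are those visible at $g_a$.

\begin{defi}
Let $w$ be balanced. A tick $a$ \emph{depends on} $b$ if an opening, closing or call of $b$ lies strictly inside the bracket of $a$. In that case $\cl b$ precedes $\cl a$. The \emph{rank} of $a$ is $1$ plus the greatest rank of a tick on which it depends, with $\max\emptyset=0$. The rank of a set of ticks is the supremum of the ranks of its elements.

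A set $X$ of ticks is \emph{closed} if it contains every tick on which one of its elements depends. The \emph{$X$-letters} are the openings, closings and calls of elements of $X$. Erasing them from a factor $g$ of $w$ gives $g-X$.
\end{defi}

The following facts are immediate, those about ranks by induction. Unions and intersections of closed sets are closed. If $X$ is closed and $X\subseteq Z$, then $Z$ is closed in $w$ if and only if $Z\setminus X$ is closed in $w-X$. Erasing a closed set of rank at most $h$ lowers each remaining rank by an amount between $0$ and $h$. Erasing all ticks of rank $1$ lowers each remaining rank by exactly~$1$.

\begin{defi}
Let $X$ be closed in $w$. The \emph{$X$-view} $\view g=\view g_X$ of a prefix $g$ of $w$ is defined by $\view\epsilon=\epsilon$, by $\view{ge}=\view g\,e$ if $e$ is plain or an $X$-letter, and by
\[
\view{g\op a}=\view g\,1,\qquad \view{g\cl a}=\view g\,\lambda a,\qquad \view{g\,a}=\view{g_a}\,2\qquad(a\notin X).
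\]
\end{defi}

\begin{lem}\label{lem:view}
Let $w$ be legal and balanced, $X$ closed, and $g$ a prefix of $w$.
\begin{enumerate}
\item $\view g$ is a legal word, its prefixes are views of prefixes of $g$, and $\pos(\view g)=\pos(g)$. If no bracket of $X$ is open at $g$, then $\view g$ is balanced and its ticks have the same ranks as in $w$.
\item $w-X$ is legal, and the depth of $g-X$ is the number of plain letters of $\view g$.
\item If $Z\supseteq X$ is closed, then the $(Z\setminus X)$-view of $g-X$ is $\view g_Z-X$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show by induction on $g$ that the view of every ancestor of $g$ is a prefix of $\view g$. For $g=g'e$ this is clear unless $e$ is a call of some $a\in X$. In that case an ancestor of $g'$ ends with $\cl a$. As $X$ is closed, its view is $\view{g_a}$ followed by the bracket of $a$. By induction this is a prefix of $\view{g'}$, and hence so is the view $\view{g_a}$ of the parent of $g$.

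The argument also shows that, if $a$ is called in a view, then the bracket of $a$ occurs in that view directly after $\view{g_a}$. So taking views commutes with taking parents. Since the brackets of $X$ are copied whole, (1) follows.

By the defining equations, the plain letters of $\view g$ correspond to the last letters of the nonempty ancestors of $g-X$. If $a\notin X$ is visible at $g$, then $\lambda a$ occurs in $\view g$ by the first paragraph, so $a$ is visible at $g-X$. This gives (2). Item (3) is a direct induction.
\end{proof}

\begin{lem}\label{lem:length}
For all $d$ and $h$ there is a bound $L(d,h)$ on the length of finite, legal, balanced words of height at most $d$ whose ticks have rank at most $h$.
\end{lem}

\begin{proof}
Take $L(d,0)=d$. For $h>0$ let $X$ be the set of ticks of rank $1$ in such a word $w$. In an $X$-view the positions of successive prefixes increase lexicographically. Indeed, a letter other than a call extends the position, and a call of $a$ leads from an extension of $\pos(g_a)10$ to $\pos(g_a)2$. So $X$-views are shorter than $D=3^{d+1}$.

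It follows that $w-X$ has height less than $D$. Also, every factor of $w$ consisting of $X$-letters is shorter than $D$, being a suffix of a view. The ranks in $w-X$ are at most $h-1$, so we can take $L(d,h)=D\cdot(L(D,h-1)+1)$.
\end{proof}

\subsection{Linked B\"ohm Trees}

\begin{defi}
The \emph{paths} of a term $M$ are the finite words generated below. Each path $g$ has a \emph{code} $M(g)$. The empty word is a path with code $M$. A path $g$ can be extended as follows, with $a$ fresh in $\op a$ and $y$ fresh in $\lambda y$, whenever the result is a word:
\[
\begin{array}{lll}
\text{code of }g&\text{next letter}&\text{new code}\\ \hline
PQ&\op a&P,\ \text{recording }\arg(a)\equiv Q\\
\lambda x.P&\cl a&P[x:=a]\\
\text{a tick }a&a&\arg(a)\\
PQ&1\text{ or }2&P\text{ or }Q,\text{ respectively}\\
\lambda x.P&\lambda y&P[x:=y]
\end{array}
\]
The term $M\rb g$ is obtained from $M(g)$ by repeatedly replacing each tick $a$ by $\arg(a)$.
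\end{defi}

By induction, $M(g)$ is the subterm of $M$ at $\pos(g)$, with the variables bound above it renamed, and the ticks occurring in it are visible at $g$. So paths are legal, and their height is at most that of $M$.

The first three rules are deterministic. Applying them as long as possible to a balanced path $u$ produces the \emph{run} of $u$. These rules are Krivine's machine, with the open brackets as its stack, and we use its standard correctness properties~\cite{Kri07,ABM14}. The closings added by the run are the successive weak head steps of $M\rb u$. In particular,
\begin{equation}\label{eq:machine}
M\rb u\mred M\rb{uv}\qquad\text{if $uv$ is a balanced prefix of the run of $u$.}
\end{equation}
The run is finite if and only if $M\rb u$ has a weak head normal form. It then stops at an abstraction with no open bracket, or at a variable that is not a tick.

If the run of $u$ is finite, we write $u^+$ for its longest balanced prefix. The rest of the run is empty or starts with a bracket that is never closed. Hence $M(u^+)$ has the same root symbol as the weak head normal form of $M\rb u$.

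\begin{defi}[Linked B\"ohm Trees]
For the proper positions $p$ of $\BT(M)$ we define paths $w_p=w_p(M)$ by
\[
w_\epsilon=\epsilon^+,\qquad w_{p0}=(w_p\,\lambda y)^+,\qquad w_{p1}=(w_p\,1)^+,\qquad w_{p2}=(w_p\,2)^+ .
\]
The \emph{block} $b_p(M)$ is the longest suffix of $w_p$ without plain letters. The \emph{linked B\"ohm Tree} of $M$ is $\BT(M)$ with each proper position $p$ annotated by $b_p(M)$.
\end{defi}

By induction, $\BT(M\rb{w_p})$ is the subtree of $\BT(M)$ at $p$, and $M(w_p)$ has the same root symbol as this subtree. So the definition makes sense.

The clocks of~\cite{EHKP14} are obtained by forgetting information. For an hnf $\lambda x_1\ldots x_n.yM_1\ldots M_m$ at $p$, the head steps are the ticks opened in the blocks on the spine from $p$ to $p0^n1^m$. A tick in $b_{pq}$ that is enclosed by $k$ other brackets is a step at position $q1^k$.

\begin{exa}\label{ex:curry}
Let $\omega\equiv\lambda s.x(ss)$ and $\eta\equiv\lambda sf.f(ssf)$. For the fixed points $\omega\omega$ of Curry and $\eta\eta x$ of Turing we find
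\begin{align*}
b_{2^n}(\omega\omega)&=\op{s_n}\,s_{n-1}\cdots s_0\,\cl{s_n},&
b_{2^n1}(\omega\omega)&=\epsilon,\\
b_{2^n}(\eta\eta x)&=\op{f_n}\op{s_n}\,s_{n-1}\cdots s_0\,\cl{s_n}\cl{f_n},&
b_{2^n1}(\eta\eta x)&=f_n\cdots f_0 .
\end{align*}
The tick $s_n$ has rank $n+1$, and $f_n$ has rank $n+2$.
\end{exa}

We call a balanced path \emph{tame} if all its balanced prefixes have finite runs. The paths $w_p$ are tame. Between two plain letters a path follows a run, so:
\begin{equation}\label{eq:finite}
\text{for each $k$, a term has only finitely many tame paths with at most $k$ plain letters.}
\end{equation}

\begin{lem}\label{lem:pathview}
Let $w$ be a tame path of $M$, $X$ closed, and $g$ a prefix at which no bracket of $X$ is open.
\begin{enumerate}
\item $\view g$ is a tame path of $M$ with code $M(g)$.
\item If $w=w_p(M)$, then $\view g^+=\view g f$, where $f$ is the longest factor of $w$ starting at $g$ that is well bracketed, has no plain letters, and calls only ticks in $X$ or opened in $f$. The ticks of $\view g^+$ have the same ranks as in $w$.
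\end{enumerate}
\end{lem}

\begin{proof}
By induction on prefixes, using Lemma~\ref{lem:view}, every view is a path with the same code and the same recorded arguments. Ticks outside $X$ have become ordinary variables in it.

The prefix $g$ lies on a finite run $R$, namely the run of its longest balanced prefix. The run of $\view g$ copies the letters of $R$ after $g$. It stops when $R$ stops, or is about to close a bracket open at $g$, or is about to call a tick outside $X$ that was opened in $g$. So it is finite. The same applies to each balanced prefix of $\view g$, which proves~(1).

For $w=w_p$, the run $R$ follows the current block to its end, and then stops or opens a bracket that is never closed. So a well-bracketed factor of $R$ starting at $g$ stays within the block. This gives the description of $\view g^+$. Ranks are preserved because all brackets of $\view g^+$ are copied from $w$.
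\end{proof}

\section{Clock Behaviour of Arbitrary Terms}\label{sec:behaviour}

Reduction acts on linked clocks by erasing letters.

\begin{prop}\label{prop:reduce}
Let $p$ be a proper position of $\BT(M)$.
\begin{enumerate}
\item If $M$ reduces to $N$ in $k$ steps, then $w_p(N)=w_p(M)-X$ for a closed set $X$ of rank at most $k$.
\item $w_p(\GK^k(M))$ is obtained from $w_p(M)$ by erasing all ticks of rank at most $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Mark a set of redexes in $M$. Write $P^*$ for the complete development of the marked redexes of a code $P$, and let $N\equiv M^*$. Consider a path $g$ of $M$ that uses no plain letter at a marked redex. Let $X$ be the set of its ticks that are opened at marked redexes. Let $\theta$ be the substitution defined, by recursion on the order of opening, by $a\theta\equiv\arg(a)^*\theta$ for $a\in X$.

We claim that, unless $g$ ends with an opening of $X$, the word $g-X$ is a path of $N$ with code $M(g)^*\theta$ and recorded arguments $\arg(b)^*\theta$. We use induction on $g$.
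\begin{itemize}
\item At a marked redex $(\lambda x.P)Q$ the next letters are $\op a\cl a$ with $a\in X$, and
\[
(P[x:=a])^*\theta\equiv(P^*\theta)[x:=Q^*\theta]\equiv((\lambda x.P)Q)^*\theta .
\]
\item At a code $a\in X$ the next letter is a call, and $a\theta\equiv\arg(a)^*\theta$.
\item In all other cases $M(g)$ and $M(g)^*\theta$ have the same root symbol, and the same letter leads to corresponding codes.
\end{itemize}

The paths $w_p(M)$ use no plain letter at a redex, since a run at a redex starts with a complete bracket. Where a run of $M$ stops, the corresponding run of $N$ stops too. Hence $w_p(N)=w_p(M)-X$, by induction on $p$.

The ticks in $X$ have empty brackets, that is, rank $1$. If all redexes are marked, then $X$ contains every tick of rank $1$. Both statements now follow by induction on $k$.
\end{proof}

\begin{defi}
A position of $M$ is \emph{live} if it is the position of a prefix of some $w_p(M)$, and \emph{dead} otherwise. The live positions are closed under prefixes. The term $M^\circ$ is obtained by replacing every maximal dead subterm by $\Omega$.

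We write $M\approx N$, and say that $M$ and $N$ are \emph{convertible up to dead code}, if there are reducts $M'$ of $M$ and $N'$ of $N$ with $M'^\circ\equiv N'^\circ$. A term is \emph{lean} if none of its reducts has a dead position.
\end{defi}

For instance, Curry's fpc is lean, as one sees from its reducts $\lambda x.x^n(\omega\omega)$. Deadness can also be described without the machine.

\begin{lem}\label{lem:dead}\mbox{}
\begin{enumerate}
\item Suppose that $\BT(M')=\BT(M)$, and that $M'$ has the same symbols as $M$ at the live positions of $M$. Then $M$ and $M'$ have the same linked B\"ohm Tree, and $M'^\circ\equiv M^\circ$.
\item $M^\circ$ has the same linked B\"ohm Tree as $M$. A position of $M$ is dead if and only if replacing the subterm there by $\Omega$ preserves $\BT(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The run that defines $w_p$ visits only live positions, because its part after $w_p$ is retraced by the paths $w_{p1^j}$. So $M'$ has the same runs, and (1) follows.

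If we replace dead subterms by $\Omega$, these runs are again unchanged. At a leaf $\bot$, the search for an hnf either proceeds as before or enters $\Omega$, so it still fails. Thus the B\"ohm Tree is preserved, and (1) applies. Conversely, suppose that putting $\Omega$ at $r$ preserves the B\"ohm Tree. Then $r$ is dead in the new term, since a run entering $\Omega$ is infinite. By (1), applied to the new term, $r$ is dead in $M$.
\end{proof}

\begin{defi}
Let $\BT(M)=\BT(N)$.
\begin{enumerate}
\item The \emph{drift} between $M$ and $N$ at a proper position $p$ is the least $h$ such that
\[
w_p(M)-X=w_p(N)-X'
\]
for some closed sets $X$ and $X'$ of rank at most $h$.
\item $N$ \emph{abridges} $M$ if, for each proper $p$, there is a closed set $X_p$ with $w_p(N)=w_p(M)-X_p$.
\end{enumerate}
\end{defi}

The drift at $p$ is finite, since we may erase all ticks, and it is computed from two finite words. In (2) the ranks are not restricted. Neither definition asks for any coherence between the sets chosen for different positions.

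\begin{thm}\label{thm:main}
For all $\lambda$-terms $M$ and $N$ the following are equivalent:
\begin{enumerate}
\item $M\approx N$;
\item $\BT(M)=\BT(N)$ and the drift between $M$ and $N$ is bounded;
\item some reduct of $N$ abridges $M$.
\end{enumerate}
These conditions follow from $M\conv N$. If $M$ or $N$ is lean, they are equivalent to $M\conv N$.
\end{thm}

\begin{proof}[Proof of the forward implications]
By confluence, $M\conv N$ implies (1).

Assume (1), and suppose that $M'$ and $N'$ are reached in at most $k$ steps. They have the same linked B\"ohm Tree by Lemma~\ref{lem:dead}. By Proposition~\ref{prop:reduce}, the drift between $M$ and $N$ is at most $k$ everywhere.

Assume (2), with bound $h$, and let $w_p(M)-X=w_p(N)-X'$ with $X$ and $X'$ of rank at most $h$. By Proposition~\ref{prop:reduce}, $w_p(\GK^h(N))$ arises from this common word by erasing a further closed set. So $\GK^h(N)$ abridges $M$.
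\end{proof}

The proof is completed in Section~\ref{sec:converse}. We first draw two numerical consequences of the part already proved. The second is a linear speed-up bound, of a kind known in partial evaluation~\cite{AG92}.

\begin{cor}\label{cor:numeric}
If $M\approx N$, then there are $h$ and $C$ such that for all proper $p$:
\begin{enumerate}
\item the number of ticks of rank greater than $h$ opened in $b_p(M)$ is at most the number of ticks opened in $b_p(N)$;
\item $|b_p(M)|+1\le C\,(|b_p(N)|+1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $h$ bound the drift, and take $X,X'$ as in its definition. Then $b_p(M)-X=b_p(N)-X'$, which gives (1). A maximal factor of $X$-letters is a suffix of a balanced $X$-view. So its length is at most $L(d,h)$, where $d$ is the height of $M$. Take $C=L(d,h)+1$.
\end{proof}

A simple term $M$ eventually matches $\GK^h(M)$, so it has only finitely many ticks of rank at most $h$. For simple terms, Corollary~\ref{cor:numeric}(1) therefore gives back statement (B).

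\begin{exa}\label{ex:atomic}
Let $A\equiv\lambda ab.x(aab)$ and $B\equiv\lambda ab.x(bab)$. Then $\lambda x.AAB$ and $\lambda x.BAB$ are simple fpc's. Both $AAB$ and $BAB$ have the atomic clock $\langle1,\epsilon\rangle$ at every node. Their reductions are deterministic and proceed in step, so passing to reducts does not help the clocks of~\cite{EHKP14}. The blocks at $2^n$, however, are
\[
\op{b_n}\op{a_n}\,a_{n-1}\cdots a_0\,\cl{a_n}\cl{b_n}
\qquad\text{and}\qquad
\op{b_n}\op{a_n}\,b_{n-1}\cdots b_0\,\cl{a_n}\cl{b_n}.
\]
The ticks opened at $2^h$ and $2^{h+1}$ have rank greater than $h$. The first call at $2^{h+1}$ points to the inner tick at $2^h$ in one word, and to the outer tick in the other. So the drift at $2^{h+1}$ exceeds $h$, and $AAB\not\approx BAB$.
\end{exa}

\begin{rem}\label{rem:sharp}\mbox{}
\begin{enumerate}
\item Dead code cannot be disregarded. For $V\equiv\lambda vmx.x(vvmx)$, the fpc's $VV\cI$ and $VV\cK$ are inconvertible~\cite[Section~3]{Pol20}. Their head reductions differ only in a parameter that is never evaluated. A clock that does not inspect unevaluated subterms cannot separate them.
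\item Closedness cannot be dropped. In Example~\ref{ex:curry}, erasing all $f_n$ turns the words of $\eta\eta x$ into those of $\omega\omega$, although the two terms have unbounded drift.
\item Bounded drift is transitive. Given two matchings of rank at most $h$, erase from the middle word the union of its two closed sets; this gives a matching of the outer words of rank at most $2h$. By the theorem, $\approx$ is thus the least equivalence relation containing $\conv$ and all pairs $(M,M^\circ)$.
\end{enumerate}
\end{rem}

\section{Rigidity of Clocks}\label{sec:rigid}

Different erasures can have the same result. The term $\cI(\cI z)$ has the path $\op a\cl a\,a\,\op b\cl b\,b$, and erasing $a$ gives the same word as erasing $b$. We show that, for a fixed term, this ambiguity is confined to bounded rank.

\begin{defi}
A \emph{shift} of a balanced word $w$ is a pair $(X,X')$ of closed sets with $w-X=w-X'$. Its rank is that of $X\cup X'$. It determines a partial map $\varphi$ on the letters of $w$, sending the $n$-th letter of $w-X$ to the $n$-th letter of $w-X'$. We also write $\varphi$ for the induced bijection from the ticks outside $X$ to the ticks outside $X'$.
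\end{defi}

The map $\varphi$ preserves the order of letters and fixes all plain letters. It fixes a tick as soon as it fixes one letter of that tick, and then it fixes all of them. Exchanging $X$ and $X'$ replaces $\varphi$ by $\varphi^{-1}$.

\begin{thm}[Rigidity]\label{thm:rigid}
For every term $M$ and every $h$ there is an $H$ such that every shift of rank at most $h$ of a tame path of $M$ fixes all ticks of rank greater than $H$.
\end{thm}

We derive this by compactness from a statement about infinite words.

\begin{prop}\label{prop:core}
Let $w$ be a legal word with infinitely many plain letters. If $w$ has a shift $(X,X')$ with $X\cap X'=\emptyset$ that fixes no tick, then $w$ has infinite height.
\end{prop}

In the next two subsections we fix $w$, $X$, $X'$ as in the proposition. A set $A$ of ticks is \emph{invariant} if $\varphi(A\setminus X)=A\setminus X'$. We use the same term for sets of letters.

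\subsection{Segments}

A \emph{cut} is a prefix with equally many $X$-letters and $X'$-letters. A plain letter is fixed, so it has a cut on either side. Thus the cuts divide $w$ into finite factors, which we call \emph{segments}. For each segment $S$, the map $\varphi$ sends $S-X$ onto $S-X'$.

A segment of length one is a fixed letter, hence a plain letter. We give it the sign $+$. Inside a longer segment, the number of $X'$-letters seen so far minus the number of $X$-letters has a constant sign, which we call the \emph{sign} of the segment. If it is $+$, then $\varphi$ moves every letter of $S-X$ strictly to the right. If it is $-$, then $\varphi$ moves every such letter strictly to the left.

No bracket is open at a cut. To see this, note that the ticks open at a cut form a finite invariant set. It therefore has as many elements in $X$ as in $X'$. If its outermost element lay in $X$ or in $X'$, then by closedness the whole set would, and so it would lie in both. If the outermost element lay in neither, it would be fixed.

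So every tick \emph{belongs} to one segment, which contains its bracket. A call is \emph{far} if it lies in a later segment than the bracket of its tick.

\begin{defi}
Let $S$ be a segment. For the prefixes $g$ of $w$ from the start of $S$ to its end, we define a set $F(g)=F_S(g)$ of far calls in $S$. At the start of $S$ it is empty, and
\[
F(ge)=\begin{cases}
F(g)\cup\{e\}&\text{if $e$ is a far call,}\\
F(g_c)&\text{if $e$ is a call of a tick $c$ belonging to $S$,}\\
F(g)&\text{otherwise.}
\end{cases}
\]
We write $F(\op c)$ and $F(\cl c)$ for the values at these letters, and $P_S$ for the value at the end of $S$. Sets of calls are ordered as in $w$.
\end{defi}

In a path, $F(g)$ lists the older arguments that were entered during $S$ and still enclose the current code.

\begin{lem}\label{lem:F}
Let $g$ be a prefix from the start to the end of $S$.
\begin{enumerate}
\item If $y\in F(g)$, then the elements of $F(g)$ up to $y$ form the value of $F$ just after $y$. Hence, if $y<y'$ both lie in $F(g)$, then every value of $F$ containing $y'$ contains $y$.
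\item Let $\hat g$ be the prefix ending with the last element of $F(g)$, or the start of $S$ if $F(g)=\emptyset$. Then $\hat g$ is an ancestor of $g$. A tick of an earlier segment is visible at $g$ if and only if it is visible at $\hat g$. If a tick $c$ of $S$ is visible at $g$, then $F(\cl c)=F(g)$.
\item Let $F(g)=\{y_1<\dots<y_m\}$, where $y_i$ calls $a_i$. Then $a_1$ is visible at the start of $S$. Each $a_{i+1}$ is visible just after $y_i$, and hence at $g_{a_i}$.
\item Let $y$ be a far call in $S-X$. Then $y$ neither enters nor leaves $F$ at an $X$-letter. For a letter $e$ of $S-X$, we have $y\in F$ just before $e$ if and only if $\varphi(y)\in F$ just before $\varphi(e)$, and likewise just after. The set $P_S$ is invariant.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows by induction on $g$. A second induction shows that $\hat g$ is an ancestor of $g$, and that $F$ is constant on the chain of ancestors from $\hat g$ to $g$. All other ancestors precede $S$. This gives (2). For (3), apply (2) just before each $y_i$.

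For (4), the only $X$-letters at which membership of $y$ could change are calls of ticks $c\in X$ belonging to $S$. By (2), such a call changes $F$ from $F(\cl c)$ to $F(\op c)$. The bracket of $c$ consists of earlier $X$-letters, so by induction $y$ lies in both sets or in neither. Hence membership of $y$ is computed by the same recursion in $S-X$. Symmetrically, membership of $\varphi(y)$ is computed in $S-X'$. Now $\varphi$ identifies these two factors, preserving far calls and the pointers of the other calls. The remaining statements follow.
\end{proof}

\begin{lem}\label{lem:chain}
Let $G$ be an invariant initial part of $P_{S'}$, and suppose that $G$ calls at least one tick of the segment $S$. Let $c_1,\dots,c_m$ be the ticks of $S$ called in $G$, in order of opening, and put $E=F_S(\op{c_1})$. Then:
\begin{enumerate}
\item $S$ and $S'$ have opposite signs;
\item $E$ is an invariant initial part of $P_S$;
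\item $E\subseteq F_S(\op{c_i})$ and $E\subseteq F_S(\cl{c_i})$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $F=F_S$. The set $C=\{c_1,\dots,c_m\}$ is invariant. As $X\cap X'=\emptyset$, it is not contained in $X$. By Lemma~\ref{lem:F}(3), successive elements of $G$ call ever earlier ticks. So the elements of $C$ are called consecutively, in the order $c_m,\dots,c_1$. Thus $\varphi$ moves a tick of $C\setminus X$ and its call in $G$ in opposite directions, which proves (1). Moreover, $c_i$ is visible at $g_{c_{i+1}}$, so
\begin{equation}\label{eq:chain}
F(\cl{c_i})=F(\op{c_{i+1}})\qquad(i<m).
\end{equation}

We show that $E$ is invariant. Let $c$ be the first element of $C\setminus X$, so that $\varphi(c)$ is the first element of $C\setminus X'$. For a far call $y$ in $S-X$, equation~\eqref{eq:chain} and Lemma~\ref{lem:F}(4) give
\[
y\in E\iff y\in F(\op c)\iff\varphi(y)\in F(\op{\varphi(c)})\iff\varphi(y)\in E .
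\]

Now let $y\in E$. Since $X$ and $X'$ are disjoint, we may assume by symmetry that $y$ is not an $X$-letter. Put $y'=\varphi(y)\in E$. Call the earlier of $y,y'$ the \emph{outer} call and the later one the \emph{inner} call. By Lemma~\ref{lem:F}(1), the outer call lies in $F$ wherever the inner one does.

Suppose that $y\notin P_S$. Then also $y'\notin P_S$. Let $e$ and $e'$ be the last letters of $S$ at which $y$ and $y'$, respectively, leave $F$. By Lemma~\ref{lem:F}(4) we have $e'=\varphi(e)$. As $\varphi$ moves all letters of $S-X$ in the same direction, the outer call leaves $F$ for good strictly before the inner one does. This is impossible. So $E\subseteq P_S$, and $E$ is an initial part by Lemma~\ref{lem:F}(1).

Finally, suppose that $y\notin F(\cl{c_i})$ for some $i$, and take $i$ least. By~\eqref{eq:chain}, $c_i$ is the first $c\in C$ with $y\in F(\op c)\setminus F(\cl c)$. By Lemma~\ref{lem:F}(4), no tick with this property lies in $X$, and $\varphi$ maps these ticks onto those with the same property for $y'$. So $\varphi(c_i)=c_j$, where $j$ is least with $y'\notin F(\cl{c_j})$. Again $\varphi$ moves $c_i$ and $y$ in the same direction. Hence the index for the outer call is strictly smaller than the index for the inner call. At the closing with the smaller index, $F$ contains the inner call but not the outer one, which is impossible. Together with~\eqref{eq:chain} this proves~(3).
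\end{proof}

\subsection{An Infinite Descent}

We select certain calls and declare their ticks bad. We then descend from parents to children in such a way that no bad tick ever becomes visible. The selection has to satisfy a self-referential condition that reverses inclusions. It can be met because the signs alternate, by Lemma~\ref{lem:chain}(1).

\begin{proof}[Proof of Proposition~\ref{prop:core}]
A \emph{selection} $G$ assigns to each segment $S$ an invariant initial part $G_S$ of $P_S$. A tick is \emph{bad} for $G$ if it is called in some $G_{S'}$. Define
\[
\Gamma(G)_S=P_S\cap\bigcap\{F_S(\op c)\mid c\text{ is a bad tick of }S\}.
\]
By Lemma~\ref{lem:chain}(3), in this intersection we need only keep the first tick $c_1$ for each $S'$. By Lemma~\ref{lem:chain}(2), the remaining sets are invariant initial parts of the finite chain $P_S$. So $\Gamma(G)$ is a selection, and $\Gamma(G)_S$ equals $P_S$ or equals $F_S(\op c)$ for a bad $c$.

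Write $G=(G^+,G^-)$, according to the signs of the segments. Each component ranges over a product of nonempty finite chains, which is a complete lattice. By Lemma~\ref{lem:chain}(1) we can write $\Gamma(G)=(\Gamma^+(G^-),\Gamma^-(G^+))$. Both $\Gamma^+$ and $\Gamma^-$ reverse inclusions, so $\Gamma^+\circ\Gamma^-$ is monotone. By the Knaster--Tarski theorem it has a fixed point $G^+$. With $G^-=\Gamma^-(G^+)$ we obtain a selection satisfying $\Gamma(G)=G$. We fix this $G$.

A \emph{station} is a pair $(S,g)$, where $g$ is the start of the segment $S$ or a prefix ending with an element of $G_S$, and no bad tick is visible at $g$. The first segment and the empty prefix form a station. We show how to pass from any station $(S,g)$ to another.

First, $F_S(g)=G_S$. Otherwise the next element of $G_S$ would call a bad tick that is visible at $g$, by Lemma~\ref{lem:F}(3).

If there is a bad tick $c$ of $S$ with $F_S(\op c)=G_S$, let $t=g_c$ for the first such $c$ to be opened. Otherwise let $t$ be the end of $S$. Since $G=\Gamma(G)$, in both cases $F_S(t)=G_S$. So $g=\hat t$ is an ancestor of $t$.

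No bad tick is visible at $t$. For ticks of earlier segments this follows from Lemma~\ref{lem:F}(2). Suppose that a bad tick $c'$ of $S$ were visible at $t$, so that $F_S(\cl{c'})=G_S$. Let $c'$ be called in $G_{S'}$, and let $c_1$ be the first tick of $S$ called there. Then Lemma~\ref{lem:chain}(3) gives
\[
G_S\subseteq F_S(\op{c_1})\subseteq F_S(\cl{c'})=G_S .
\]
As $c_1$ is bad and is opened within $t$, this contradicts the choice of $t$.

If $t=g_c$, choose a call of $c$ in some $G_{S'}$. The prefix ending with this call has parent $t$ and the same visible ticks as $t$. Together with $S'$ it forms a station, whose depth is greater than that of $g$. If $t$ is the end of $S$, then $t$ and the next segment form a station. Its depth is at least that of $g$, and it is greater if $g$ was the start of $S$. So the depth increases at least once in every two moves, and $w$ has infinite height.
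\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Call $(u,X,X')$ a \emph{moving triple} if $u$ is a tame path of $M$ and $(X,X')$ is a shift of $u$ of rank at most $h$ that fixes no tick. We claim that there are only finitely many moving triples.

Cutting a moving triple just before a plain letter gives another one. If there were infinitely many, then~\eqref{eq:finite} and K\"onig's lemma would give an infinite legal word $w$ with infinitely many plain letters and a shift $(X,X')$ of rank at most $h$ that fixes no tick. The height of $w$ is at most the height $d$ of $M$. Put $X_0=X\cap X'$. By Lemmas~\ref{lem:view} and~\ref{lem:length}, the word $w-X_0$ is legal and has height at most $L(d,h)$. Its shift $(X\setminus X_0,X'\setminus X_0)$ contradicts Proposition~\ref{prop:core}. This proves the claim. Let $H$ bound the ranks of all ticks in moving triples.

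Now let $(X,X')$ be any shift of rank at most $h$ of a tame path $w$ of $M$. Let $D$ be the set of ticks that are not fixed, so $X\cup X'\subseteq D$. This set is closed. Indeed, suppose that the bracket of $a\in D$ contains a letter of a fixed tick $b$. The ticks $a,\varphi(a),\varphi^2(a),\ldots$ move strictly in one direction in a finite word, so the sequence ends in $X$. All their brackets contain that letter of $b$. Hence $b\in X$, a contradiction.

Let $a\in D$, and let $g$ be the prefix ending the maximal factor of $D$-letters that contains the bracket of $a$. By Lemma~\ref{lem:pathview}, the view $u=\view g_D$ is a tame path. It consists of whole maximal factors of $D$-letters of $w$, separated by plain letters. Each of these factors is preserved by $\varphi$ and $\varphi^{-1}$, because all letters outside them are fixed. So $(X,X')$ restricts to a shift of $u$ that fixes no tick, and we obtain a moving triple. The rank of $a$ in $u$ is its rank in $w$, and is therefore at most $H$.
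\end{proof}

\section{From Clocks to Conversions}\label{sec:converse}

\begin{thm}\label{thm:converse}
Suppose that $N$ abridges $M$. Then for all sufficiently large $H$, some reduct of $N$ has the same symbols as $\GK^H(M)$ at all live positions of $\GK^H(M)$.
\end{thm}

\begin{proof}
For each proper $p$ choose a closed set $X_p$, and name the variables so that $w_p(N)$ is literally $w_p(M)-X_p$.

\emph{Step 1: the sets $X_p$ have bounded rank.}
Every $a\in X_p$ occurs, with the same rank, in a balanced $X_p$-view. This view is a tame path of $M$. By Lemma~\ref{lem:view}(2), its number of plain letters is at most the height of $N$. By~\eqref{eq:finite} there are finitely many such paths. So some $h$ bounds the ranks of all $X_p$.

Take any $H\ge h$ for which Theorem~\ref{thm:rigid} holds, and put $K\equiv\GK^H(M)$. In each $w_p(M)$ let $Z$ be the set of ticks of rank at most $H$. Then $X_p\subseteq Z$ and $w_p(K)=w_p(M)-Z$. In the rest of the proof, views in paths of $M$ are $Z$-views.

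An \emph{instance} of a position $r$ of $K$ is a pair $(p,g)$, where $g$ is a prefix of $w_p(M)$ that is not followed by a $Z$-letter and $\pos(g-Z)=r$. The positions that have instances are exactly the live ones. With an instance we associate
\[
\alpha(p,g)=\view g\qquad\text{and}\qquad\beta(p,g)=\view g-X_p .
\]
By Lemmas~\ref{lem:view}(3) and~\ref{lem:pathview}, these are tame paths of $M$ and of $N$, respectively.

\emph{Step 2: $\alpha(p,g)$ and $\beta(p,g)$ depend only on $r$.}
We use induction on $r$. Write $g=g_0v$, where $v$ is the longest suffix of $Z$-letters. If $r=\epsilon$, then $g_0$ is empty. Otherwise $\view{g_0}=\view{g_1}\ell$, where $g_1$ is the parent of $g_0$ and the plain letter $\ell$ is determined by the last digit of $r$. Here $(p,g_1)$ is an instance of the predecessor of $r$. In both cases, the paths
\[
u=\view{g_0}\ \text{ of }M\qquad\text{and}\qquad\tilde u=\view{g_0}-X_p\ \text{ of }N
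\]
depend only on $r$, by the induction hypothesis.

By Lemma~\ref{lem:pathview}(2) we have $u^+=uf$, where $f$ is a factor of $w_p(M)$ starting at $g_0$. The word $v$ is the longest prefix of $f$ whose letters belong to ticks of rank at most $H$. Ranks can be computed in $u^+$, so $\alpha(p,g)=uv$ depends only on $r$.

Next we show that
\begin{equation}\label{eq:plus}
u^+-X_p=\tilde u^+ .
\end{equation}
Apply Lemma~\ref{lem:pathview}(2) to $g_0$ and $Z$ in $w_p(M)$, and to $g_0-X_p$ and $Z\setminus X_p$ in $w_p(N)$. Erasing $X_p$ from a factor allowed in the first application gives a factor allowed in the second. Conversely, let $\tilde f$ be allowed in the second, and take the shortest factor starting at $g_0$ that erases to $\tilde f$. It neither starts nor ends inside a bracket of $X_p$, so it is well bracketed. Its additional calls go to $X_p\subseteq Z$. So it is allowed in the first application. The longest factors therefore correspond, which proves~\eqref{eq:plus}.

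Now take two instances $(p,g)$ and $(p',g')$ of $r$. The sets $X_p$ and $X_{p'}$ induce closed sets $X$ and $X'$ of rank at most $h$ in the same tame path $u^+$. By~\eqref{eq:plus}, $(X,X')$ is a shift of $u^+$. If $uv=u^+$, then both values of $\beta$ are $\tilde u^+$. Otherwise the letter after $uv$ belongs to a tick of rank greater than $H$. By Theorem~\ref{thm:rigid} this letter is fixed. So $uv-X$ and $uv-X'$ are prefixes of $\tilde u^+$ of the same length, and they are equal. This completes Step 2.

We write $\beta_r$ for the common value. Its plain letters spell out $r$, and we name the variables they introduce after the binders of $K$ above $r$.

\emph{Step 3: the reduction.}
For an instance $(p,g)$ of $r$, the codes $K(g-Z)$ and $N(g-X_p)$ have the same root symbol. Indeed, if a letter follows $g$, then it survives in both words and determines that symbol. If $g=w_p(M)$, then the symbol is that of the common B\"ohm Tree at $p$. Views preserve codes, so the root symbol of $N(\beta_r)$ is the symbol of $K$ at $r$.

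We show for each live $r$, by induction on the subterm of $K$ at $r$, that $N\rb{\beta_r}$ reduces to a term that agrees with this subterm at all positions that are live in $K$. If the symbol at $r$ is a variable, then $N\rb{\beta_r}$ is that variable. Otherwise
\[
N\rb{\beta_r}\equiv N\rb{\beta_r\,1}\;N\rb{\beta_r\,2}
\qquad\text{or}\qquad
N\rb{\beta_r}\equiv\lambda y.N\rb{\beta_r\,\lambda y}.
\]
For a live child $ri$, Step 2 shows that $\beta_{ri}$ is a balanced prefix of the run of $\beta_r\ell$, where $\ell$ is the corresponding plain letter. By~\eqref{eq:machine} we have $N\rb{\beta_r\ell}\mred N\rb{\beta_{ri}}$, and the induction hypothesis applies. At a dead child we do nothing. Finally, $N\mred N\rb{\beta_\epsilon}$ by~\eqref{eq:machine}. If $K$ has no live position, there is nothing to prove.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Assume (3). By Theorem~\ref{thm:converse} there are reducts $K$ of $M$ and $N'$ of $N$ that agree at the live positions of $K$. They have the same B\"ohm Tree, so $N'^\circ\equiv K^\circ$ by Lemma~\ref{lem:dead}. This is (1).

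If $M$ is lean, then all positions of $K$ are live. So $N'\equiv K$ and $M\conv N$. Since (2) is symmetric, the same holds if $N$ is lean.
\end{proof}

\section{An Answer to the Question of Minimal Clocks}\label{sec:minimal}

The concluding section of~\cite{EHKP14} asks for a general condition on the head reduction of a term that guarantees a minimal clock. We say that a term is \emph{stable} if it eventually matches each of its reducts. It \emph{has a minimal clock} if it has a stable reduct. Ranks give a condition that is both necessary and sufficient.

\begin{prop}\label{prop:minimal}
A term $M$ has a minimal clock if and only if, for all sufficiently large $r$, its linked B\"ohm Tree has only finitely many ticks of rank $r$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:reduce}, a reduction of length $k$ erases only ticks of rank at most $k$, and $\GK^k$ erases all of these. So a term is stable if and only if it has finitely many ticks of each rank.

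If $M$ has finitely many ticks of each rank greater than $h$, then $\GK^h(M)$ is stable. Conversely, let $M$ reduce in $k$ steps to a stable term $N$. A tick of $M$ of rank $r>k$ survives in the corresponding block of $N$, with rank at most $r$. So there are only finitely many such ticks.
\end{proof}

\begin{exa}\label{ex:exp}
For $k\ge2$ let
\[
D_k\equiv\lambda aq.\,q\,(x\,(a\,a\,(\underbrace{q\cdots q}_{k}))),\qquad E_k\equiv D_kD_k\cI .
\]
Since $\cI\cdots\cI\mred\cI$, we have $E_k\mred xE_k$. So $\lambda x.E_k$ is an fpc. Its blocks are given by
\[
b_{2^n}(E_k)=\op{q_n}\op{a_n}\,a_{n-1}\cdots a_0\,\cl{a_n}\cl{q_n}\;\op c\,v_n\,\cl c\,c ,
\]
where $v_n$ evaluates $q_n$ to $\cI$. Here $v_0=q_0$ and, with fresh ticks in each copy,
\[
v_{n+1}=q_{n+1}\,\op{c_{k-1}}\cdots\op{c_1}\,v_n\,\cl{c_1}\,c_1\,v_n\cdots\cl{c_{k-1}}\,c_{k-1}\,v_n .
\]
The rank of $c_1$ in a copy of $v_{n+1}$ is the same for all copies, and it exceeds $n$. Such a copy occurs at $2^m$ for every $m>n$. By Proposition~\ref{prop:minimal}, neither $E_k$ nor $\lambda x.E_k$ has a minimal clock. Reducts of simple terms are stable, so neither is convertible with a simple term. Statement (B) thus cannot compare the terms $E_k$ with each other.

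The length of $b_{2^n}(E_k)$ is of order $k^n$. By Corollary~\ref{cor:numeric}(2), the fpc's $\lambda x.E_k$ are pairwise inconvertible.
\end{exa}

\section{Linked L\'evy--Longo Trees}\label{sec:llt}

The path $w_p$ is defined whenever the runs leading to $p$ are finite, that is, at every proper position of the L\'evy--Longo Tree. We may define liveness, $\approx$, leanness, drift and abridgement using all these positions.

Apart from Lemma~\ref{lem:dead}, we used only three properties of the B\"ohm Tree: it is invariant under reduction, the paths $w_p$ are tame, and the code at $w_p$ has the symbol of the tree at $p$ as its root symbol. All three hold for the L\'evy--Longo Tree. Lemma~\ref{lem:dead} holds with the same proof, reading weak head normal form for hnf. So Theorem~\ref{thm:main} is also valid for L\'evy--Longo Trees. Dead code then consists of the subterms that can be replaced by $\Omega$ without changing that tree.

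\section{Concluding Remarks}\label{sec:conclusion}

Linked clocks separate any two terms that are not convertible up to dead code, whether or not the terms are simple. They give no information about dead code itself. Some questions remain.

\begin{enumerate}
\item The number $H$ in Theorem~\ref{thm:rigid} comes from a compactness argument. Is there a computable bound in terms of $M$ and $h$?
\item Rigidity fails for infinite runs: erasing the first tick from the run of $\Omega$ gives the same word back. Does Theorem~\ref{thm:main} nevertheless have a version for Berarducci Trees, or one that compares root-active terms by their infinite runs?
\item For which natural classes of terms do the atomic clocks of~\cite{EHKP14}, without links, already characterize $\approx$?
\end{enumerate}

\end{document}
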